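\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\CIc}{C_{\mathrm c}^\infty}
\newcommand{\rr}{\mathbf r}
\newcommand{\cS}{\mathcal S}
\newcommand{\Srat}{\mathcal S_{\mathrm{rat}}}
\newcommand{\Sirr}{\mathcal S_{\mathrm{irr}}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
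\DeclareMathOperator*{\osc}{osc}

\title{2D internal waves without a Diophantine condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider periodically forced internal waves in a smooth planar aquarium, at frequencies for which the chess billiard is a circle diffeomorphism. Li proved that the energy stays bounded when the rotation number is Diophantine. We prove the converse: for every other rotation number, a generic smooth forcing drives the energy above $T^{1-\delta}$ along a sequence of times $T$. We also determine the internal wave operator up to unitary equivalence on this whole range of frequencies. Irrational rotation numbers carry no spectral measure, the rational plateaus carry Lebesgue spectrum of infinite multiplicity, and the singular spectrum is that of a multiplication operator on the space of closed trajectories. In particular, an analytic convex aquarium has no singular continuous spectrum.
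\end{abstract}

\maketitle

\section{Introduction}

A fluid whose density increases with depth supports waves restored by buoyancy. The frequency of such a wave fixes its direction but not its wavelength. In a closed tank, the response to periodic forcing is therefore governed by a billiard with two admissible slopes, and Maas--Lam \cite{ML} found that attracting orbits of this billiard focus the waves. Here we study the spectrum and the growth of energy without assuming anything about the orbits.

Let $\Omega\subset\R^2$ be a bounded, simply connected open set with $C^\infty$ boundary. For a real forcing profile $f$ and a frequency $\lambda\in(0,1)$, the stream function solves
\begin{equation}\label{eq:waves}
(\partial_t^2\Delta+\partial_{x_2}^2)u=f(x)\cos\lambda t,\qquad u|_{t=0}=\partial_tu|_{t=0}=0,\qquad u|_{\partial\Omega}=0.
\end{equation}
Write $\Delta_\Omega$ for the Dirichlet Laplacian and give $H^{-1}(\Omega)$ the norm $\|\nabla\Delta_\Omega^{-1}f\|_{L^2}$. On this space
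\[
P:=\partial_{x_2}^2\Delta_\Omega^{-1}
\]
is self-adjoint with spectrum $[0,1]$, see \cite{Ra}, and
\begin{equation}\label{eq:solution}
\Delta u(t)=\frac{\cos t\sqrt P-\cos\lambda t}{\lambda^2-P}\,f.
\end{equation}
We denote by $\mu_f$ the spectral measure of $P$ associated with $f$. For a Borel set $E\subset(0,1)$ we put $E^2:=\{\lambda^2:\lambda\in E\}$ and $\Pi(E):=\one_{E^2}(P)$. The energy reached by time $T$ is
\[
\mathbf E_f(T):=\sup_{0\le t\le T}\|\nabla u(t)\|_{L^2(\Omega)}^2 .
\]
Since $P$ commutes with complex conjugation, we work with real functions throughout.

\subsection{Assumptions on $\Omega$ and $\lambda$}
We use the setting of \cite{DWZ,Li}. Put
\[
\ell^\pm(x,\lambda):=\pm\frac{x_1}{\lambda}+\frac{x_2}{\sqrt{1-\lambda^2}},\qquad
L^\pm:=\tfrac12\big(\pm\lambda\partial_{x_1}+\sqrt{1-\lambda^2}\,\partial_{x_2}\big).
\]
Then $L^\pm$ are the coordinate vector fields of the coordinates $(\ell^+,\ell^-)$, and
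\[
P(\lambda):=(P-\lambda^2)\Delta_\Omega=4L^+L^- .
\]

\begin{definition}
The domain $\Omega$ is \emph{$\lambda$-simple} if $\ell^+$ and $\ell^-$, restricted to $\partial\Omega$, are Morse functions with two critical points each. The set of such $\lambda$ is denoted by $\cS$.
\end{definition}

The set $\cS$ is open, and it equals $(0,1)$ when $\partial\Omega$ has positive curvature. Identify $\partial\Omega$ with $\Sone=\R/\Z$ by a positively oriented parametrization $\mathbf x(\theta)$. For $\lambda\in\cS$, a level line of $\ell^\pm$ cuts $\overline\Omega$ in a segment, which we call a \emph{$\pm$ chord}. Let $\gamma^\pm$ be the involution of $\Sone$ that swaps the ends of each $\pm$ chord. The \emph{chess billiard map} is $b:=\gamma^+\circ\gamma^-$, and $\rr(\lambda)\in(0,1)$ is its rotation number. We split $\cS=\Srat\sqcup\Sirr$ according to whether $\rr(\lambda)$ is rational. A number $\alpha$ is \emph{Diophantine} if, for some $c,\beta>0$, we have $|\alpha-p/q|\ge cq^{-2-\beta}$ for all rationals $p/q$. The remaining irrationals are \emph{Liouville}.

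The orbit of a periodic point of $b$ under $\gamma^+$ and $\gamma^-$ is the vertex set of a closed polygon made of chords. We call this polygon a \emph{closed trajectory}, and we call it \emph{regular} if no vertex is a critical point of $\ell^+$ or $\ell^-$. Let $\cC$ be the set of all regular closed trajectories, at all frequencies in $\cS$, and let $\Lambda:\cC\to\cS$ give the frequency. We will see in \S\ref{sec:closed} that $\cC$ is a one-dimensional manifold on which any vertex is a local coordinate, and that $\Lambda$ is smooth. The space $L^2(\cC)$ is formed with any smooth positive density.

\subsection{Statements of results}
The main result of Li \cite[Theorems 1 and 2]{Li} is that, for $\lambda\in\cS$ with $\rr(\lambda)$ Diophantine and $f\in\CIc(\Omega)$,
\begin{equation}\label{eq:Li}
\mu_f\big((\lambda^2-\epsilon,\lambda^2+\epsilon)\big)=\mathcal O(\epsilon^\infty),\qquad \sup_T\mathbf E_f(T)<\infty .
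\end{equation}
Our first theorem describes the spectral measure on all of $\cS^2$.

\begin{theorem}\label{thm:spectral}
The restriction of $P$ to $\Ran\Pi(\cS)$ is unitarily equivalent to
\[
\big(\text{multiplication by $\Lambda^2$ on $L^2(\cC)$}\big)\ \oplus\ \big(\text{multiplication by $\lambda^2$ on $L^2(\Srat,d\lambda;\ell^2)$}\big).
\]
For a Borel set $E\subset\cS$, we have $\Pi(E)=0$ if and only if the boundary points that are periodic for some $\lambda\in E$ form a Lebesgue null set. In particular $\Pi(\Sirr)=0$.
\end{theorem}

\begin{corollary}\label{cor:analytic}
The spectrum of $P$ in $\cS^2$ is pure point if and only if $\Srat$ is countable. If $\partial\Omega$ is real analytic, then $P$ has no singular continuous spectrum in $\cS^2$. If $\Omega$ is also convex, then $P$ has no singular continuous spectrum at all.
\end{corollary}

The second theorem concerns a single frequency. For a closed disk $K\subset\Omega$, let $C^\infty_K$ be the Fr\'echet space of smooth functions supported in $K$.

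\begin{theorem}\label{thm:evolution}
Let $\lambda\in\cS$ and let $K\subset\Omega$ be any closed disk.
\begin{enumerate}
\item[(a)] If $\rr(\lambda)$ is irrational, there are times $T_n\to\infty$ such that $\mathbf E_f(T_n)=o(T_n)$ for every $f\in L^2(\Omega)$.
\item[(b)] If $\rr(\lambda)$ is not Diophantine, then for all $f$ in a residual subset of $C^\infty_K$,
\[
\limsup_{T\to\infty}\frac{\mathbf E_f(T)}{T^{1-\delta}}=\infty\qquad\text{for every }\delta>0.
\]
\item[(c)] If $\rr(\lambda)$ is rational, then $\liminf_{T\to\infty}\mathbf E_f(T)/T>0$ for all $f$ in an open dense subset of $C^\infty_K$.
\end{enumerate}
\end{theorem}

Thus the energy distinguishes Diophantine, Liouville and rational rotation numbers in every domain, and the arithmetic hypothesis in \eqref{eq:Li} cannot be weakened at all:

\begin{corollary}\label{cor:iff}
For $\lambda\in\cS$ the following are equivalent.
\begin{enumerate}
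\item[(i)] $\rr(\lambda)$ is Diophantine.
\item[(ii)] For every $f\in\CIc(\Omega)$, the solution of \eqref{eq:waves} is bounded in $H^1_0(\Omega)$.
\item[(iii)] For every $f\in\CIc(\Omega)$ there is $\delta>0$ with $\mathbf E_f(T)=\mathcal O(T^{1-\delta})$.
\item[(iv)] For every $f\in\CIc(\Omega)$ there is $\delta>0$ with $\mu_f((\lambda^2-\epsilon,\lambda^2+\epsilon))=\mathcal O(\epsilon^{1+\delta})$.
\end{enumerate}
\end{corollary}

\noindent\textbf{Remarks.} 1. One cannot take $\delta=0$ in (b), or a higher power of $T$ in (c). Indeed, $\mathbf E_f(T)=\mathcal O(T)$ when $\rr(\lambda)$ is rational and all periodic points are hyperbolic, see \eqref{eq:rational-energy}. We do not know whether the exponent in (b) can be raised for Liouville numbers alone.

\noindent 2. We prove nothing about frequencies outside $\cS$, where the billiard need not be a circle diffeomorphism.

\subsection{Related mathematical work}
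The spectral problem for $P$ originates with Sobolev \cite{So}, and the map $b$ with John \cite{Jo}. Aleksandryan \cite{Al} introduced piecewise constant generalized eigenfunctions and showed that small deformations of the boundary can create continuous spectrum. Fokin \cite{Fo} showed that singular continuous spectrum can occur; see \cite{Tr} for an account of this literature. Superposing generalized eigenfunctions to obtain invariant subspaces, as we do in Lemma~\ref{lem:V}, is an idea from that school. We claim no novelty for it, or for the description of eigenvalues contained in Theorem~\ref{thm:spectral}. The point of the theorem is that these subspaces exhaust the singular spectrum, and that nothing is left on $\Sirr$.

More recently, attractors were analyzed microlocally by Colin de Verdi\`ere--Saint-Raymond \cite{CS} and Dyatlov--Wang--Zworski \cite{DWZ}. The latter prove that the spectrum is absolutely continuous where $b$ is Morse--Smale, together with a limiting absorption principle that is much finer than our bounds in that case. Colin de Verdi\`ere--Li \cite{CL} gave a short proof of \eqref{eq:Li}, excluded eigenvalues on $\Sirr^2$, and proved that ellipses have pure point spectrum. They also presented numerical evidence that the Diophantine condition matters. The Diophantine part of $\Pi(\Sirr)=0$ already follows from \eqref{eq:Li}; the Liouville part does not.

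The nearest dynamical relative of Corollary~\ref{cor:iff} is the theorem of Avila--Kocsard \cite{AK}, that the smooth coboundaries of a minimal circle diffeomorphism form a closed space exactly when its rotation number is Diophantine. We do not use it. Our method is to compare the Poisson integral of $\mu_f$ with a Dirichlet form on the circle, and to estimate that form by Denjoy's distortion argument. Replacing a complex resolvent by a real variational problem is a familiar device, see for instance \cite{CG}. The sums $\sum h/|J_j|$ that appear below play the role of moduli of annuli, as in the theory of complex rotation numbers \cite{BG}.

\subsection{Organization of the paper}\mbox{}

\noindent\textbf{\S\ref{sec:dynamics}}: Facts about circle maps, a Poincar\'e inequality on towers, and the manifold $\cC$.

\noindent\textbf{\S\ref{sec:reduction}}: The Poisson integral of $\mu_f$ is reduced to a variational problem on $\partial\Omega$.

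\noindent\textbf{\S\ref{sec:upper}}: Upper bounds for that problem, for irrational and rational rotation numbers.

\noindent\textbf{\S\ref{sec:lower}}: Lower bounds, obtained from almost invariant functions.

\noindent\textbf{\S\ref{sec:spectral}}: Proofs of Theorem~\ref{thm:spectral} and Corollary~\ref{cor:analytic}.

\noindent\textbf{\S\ref{sec:evolution}}: Proofs of Theorem~\ref{thm:evolution} and Corollary~\ref{cor:iff}.

\smallskip
Throughout, $0<h\le1$, $\|\cdot\|$ is the $L^2$ norm on $\Omega$ or $\Sone$, and $|J|$ is the length of an arc. Constants in $\lesssim$ and $\asymp$ do not depend on $h$ or on the functions being estimated.

\section{Dynamical preliminaries}\label{sec:dynamics}

\subsection{One-dimensional dynamics}
We recall the following from \cite[\S\S2.1--2.2]{DWZ}. The maps $\gamma^\pm$ are smooth in $(\theta,\lambda)\in\Sone\times\cS$, reverse orientation, and satisfy $\gamma^\pm b\gamma^\pm=b^{-1}$. The map $b$ has no fixed points, so it has a lift with $\theta<\mathbf b(\theta,\lambda)<\theta+1$. This lift satisfies
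\begin{equation}\label{eq:monotone}
\partial_\lambda\mathbf b>0,
\end{equation}
and $\rr$ is continuous and nondecreasing on each component of $\cS$. We have $\rr(\lambda)=p/q$ exactly when $\mathbf b^q-p$ has a fixed point.

We also need the theorems of Denjoy and of Herman and Katok, see \cite[\S\S12.1, 12.7]{KH}. They say that a $C^2$ circle diffeomorphism with irrational rotation number is topologically conjugate to the rotation, and that it is ergodic with respect to Lebesgue measure: every invariant measurable function is constant almost everywhere.

\begin{lemma}\label{lem:convergents}
Let $\alpha=\rr(\lambda)$ be irrational and let $m$ be the invariant probability measure of $b$. Let $3<q<q'$ be denominators of consecutive convergents of $\alpha$, and let $J$ be a closed arc.
\begin{enumerate}
\item[(a)] If $m(J)=3/q$, the arcs $b^j(J)$, $0\le j<q$, cover each point between $1$ and $5$ times.
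\item[(b)] If $m(J)=1/q$, the arcs $b^j(J)$, $|j|\le q$, cover each point at most $7$ times.
\item[(c)] Every $\theta$ is joined to $b^{\pm q}(\theta)$ by an arc of $m$-measure less than $1/q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Denjoy's theorem we may assume that $b$ is the rotation. Then (c) is the inequality $|q\alpha-p|<1/q'$. It implies that each point $j\alpha$, $0\le j<q$, is at distance less than $1/q$ from $jp/q$. The latter points are equally spaced, which gives (a). It also shows that $q$ consecutive iterates of an arc of measure $1/q$ cover each point at most $3$ times, which gives (b).
\end{proof}

\subsection{Towers}
Let $B$ be a smooth orientation preserving circle diffeomorphism. A \emph{tower} is a family of arcs $J_j=B^j(J)$, indexed by an interval of integers containing $0$, that covers no point more than $7$ times. Then $\sum|J_j|\le7$. Summing the oscillation of $\log B'$ over these arcs gives the distortion bound
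\begin{equation}\label{eq:distortion}
(B^j)'\asymp|J_j|/|J|\quad\text{on }J,
\end{equation}
with constants depending only on $\sup|(\log B')'|$. For $w\in H^1(\Sone)$ and an arc $I$, put
\[
\cE^B_h(w;I):=\int_I\big(h|w'|^2+h^{-1}|w\circ B-w|^2\big)\,d\theta,\qquad \cE^B_h(w):=\cE^B_h(w;\Sone).
\]

\begin{lemma}\label{lem:tower}
For a finite tower put $s_j:=h/|J_j|$, $\varepsilon_j:=\cE^B_h(w;J_j)$, $S:=\sum s_j$ and $\varepsilon:=\sum\varepsilon_j$. Then there is a constant $c\in\R$ such that
\[
\frac1{|J_j|}\int_{J_j}|w-c|^2\,d\theta\lesssim(S+S^{-1})\,\varepsilon\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Let $w_j:=w\circ B^j|_J$, and let $\|\cdot\|_J$ be the norm of $L^2(J,d\theta/|J|)$. By \eqref{eq:distortion} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step}
\|w_{j+1}-w_j\|_J^2\lesssim s_j\varepsilon_j,\qquad \big(\osc_{J_j}w\big)^2\le\varepsilon_j/s_j .
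\end{equation}
The first bound gives $\|w_j-w_k\|_J^2\lesssim S\varepsilon$ for all $j,k$. Some $k$ satisfies $\varepsilon_k/s_k\le\varepsilon/S$, and we let $c$ be any value of $w$ on $J_k$. Then $\|w_j-c\|_J^2\lesssim(S+S^{-1})\varepsilon$, and \eqref{eq:distortion} finishes the proof.
\end{proof}

\subsection{Closed trajectories}\label{sec:closed}
Fix a component $\cS_0$ of $\cS$ and a reduced fraction $p/q\in(0,1)$. The set $\{\lambda\in\cS_0:\rr(\lambda)=p/q\}$ is called a \emph{plateau}. It is an interval, a point, or empty. Put
\begin{equation}\label{eq:rho}
B:=\mathbf b^q-p,\qquad \rho(\theta,\lambda):=B(\theta,\lambda)-\theta .
\end{equation}
By \eqref{eq:monotone}, $\partial_\lambda\rho>0$. Hence the zero set of $\rho$ in $\Sone\times\cS_0$ is the graph of a smooth function $\lambda=\Lambda(\theta)$ over an open subset of $\Sone$. The maps
\[
\Gamma^\pm(\theta):=\gamma^\pm(\theta,\Lambda(\theta))
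\]
are smooth involutions of this subset, and they preserve $\Lambda$.

\begin{lemma}\label{lem:closed}
\textup{(a)} $(\Gamma^\pm)'<0$.

\textup{(b)} A plateau has only finitely many closed trajectories that are not regular.

\textup{(c)} A regular closed trajectory through $\theta$ has $2q$ distinct vertices, namely $\theta_j:=b^j(\theta)$ and $\gamma^+(\theta_j)$ for $0\le j<q$.
\end{lemma}

\begin{proof}
(a) If $\Lambda'(\theta)=0$, then $(\Gamma^\pm)'=\partial_\theta\gamma^\pm<0$. In general $\Lambda'$ has the sign of $1-\partial_\theta B$. The values of $\partial_\theta B$ at $\theta$ and at $\Gamma^\pm(\theta)$ are reciprocal, since $\gamma^\pm$ conjugates $B$ to $B^{-1}$. So if $\Lambda'(\theta)\ne0$, then $\Lambda'$ has opposite signs at these two points. Now differentiate $\Lambda\circ\Gamma^\pm=\Lambda$.

(b) Let $\theta_*(\lambda)$ be one of the four critical points. It is fixed by $\gamma^+$ or $\gamma^-$, so $\partial_\theta B=1$ there whenever it is periodic. Thus $\lambda\mapsto\rho(\theta_*(\lambda),\lambda)$ has derivative $\partial_\lambda\rho>0$ at each of its zeros, and it has at most one zero.

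(c) The $\theta_j$ are distinct, and $\gamma^-(\theta_j)=\gamma^+(\theta_{j+1})$. If the two lists meet, then $\gamma^+(\theta_0)=\theta_k$ for some $k$. This gives $\gamma^+(\theta_j)=\theta_{k-j}$ and $\gamma^-(\theta_j)=\theta_{k-1-j}$. Hence $\theta_{\lfloor k/2\rfloor}$ is fixed by $\gamma^+$ or $\gamma^-$, so it is a critical point.
\end{proof}

The regular closed trajectories of a plateau therefore form the quotient of an open subset of $\Sone$ by a free action of the finite group generated by $\Gamma^\pm$. The manifold $\cC$ is the disjoint union of these quotients over the countably many plateaus.

\section{Reduction to boundary}\label{sec:reduction}

The constants in this section are locally uniform in $\lambda\in\cS$.

\subsection{A variational formula}
Our basic quantity is the Poisson integral
\[
\Phi_f(\lambda,h):=\int\frac{h}{(z-\lambda^2)^2+h^2}\,d\mu_f(z).
\]
It equals $\langle Q^{-1}f,f\rangle=\sup_g\langle f,g\rangle^2/\langle Qg,g\rangle$ for the positive operator $Q=h+h^{-1}(P-\lambda^2)^2$ on $H^{-1}(\Omega)$. Writing $g=-\Delta v$, we get, for $f\in L^2(\Omega)$,
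\begin{equation}\label{eq:variational}
\Phi_f(\lambda,h)=\sup_{0\ne v\in H^1_0(\Omega)}\frac{\big(\int_\Omega fv\big)^2}{D_h(v)},\qquad D_h(v):=h\|\nabla v\|^2+h^{-1}\|P(\lambda)v\|_{H^{-1}}^2 .
\end{equation}

\subsection{Averaging along chords}
Put $y_\pm(\theta):=\ell^\pm(\mathbf x(\theta))$. Let $d^\pm(\theta)$ be the length of the $\pm$ chord at $\theta$, and let $M^\pm U(\theta)$ be the mean of a function $U$ over that chord. By $\lambda$-simplicity, $d^\pm$ and $|y_\pm'|$ are both comparable to the distance from $\theta$ to the critical points of $y_\pm$. Fubini's theorem gives, with $c_\lambda=(2|\nabla\ell^\pm|)^{-1}$,
\begin{equation}\label{eq:fubini}
\int_\Omega U\,dx=c_\lambda\int_{\Sone}d^\pm|y_\pm'|\,M^\pm U\,d\theta,\qquad d^\pm|y_\pm'|\asymp(d^\pm)^2 .
\end{equation}

For a function $w$ on $\Sone$ put $w_\pm:=\frac12(w+w\circ\gamma^\pm)$. Let $X^\pm w$ be the function on $\overline\Omega$ that is constant on $\pm$ chords and has boundary values $w_\pm$. Put
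\[
X:=X^+-X^- .
\]
Then $P(\lambda)Xw=0$ and $X1=0$. On the $\pm$ chord at $\theta$ we have $|\nabla X^\pm w|\asymp|w_\pm'(\theta)|/d^\pm(\theta)$. So by \eqref{eq:fubini}, $X^\pm$ is bounded from $L^2(\Sone)$ to $L^2(\Omega)$ and from $H^1(\Sone)$ to $H^1(\Omega)$. The adjoint of $X$ on $L^2$ is
\begin{equation}\label{eq:adjoint}
X^*f=c_\lambda\big(d^+|y_+'|\,M^+f-d^-|y_-'|\,M^-f\big).
\end{equation}

For smooth $U$, the squared oscillation of $U$ on a $\pm$ chord is at most $C(d^\pm)^2M^\pm(|L^\mp U|^2)$. By \eqref{eq:fubini} and density, every $U\in H^1(\Omega)$ with trace $\tau$ satisfies
\begin{equation}\label{eq:trace}
\|\tau-\tau\circ\gamma^\pm\|+\|\tau-M^\pm U\|+\|U-X^\pm\tau\|\lesssim\|L^\mp U\| .
\end{equation}

\subsection{The boundary form}
Define
\begin{gather*}
\cE_h(w):=h\|w'\|^2+h^{-1}\sum_\pm\|w\circ\gamma^\pm-w\|^2,\\
\Psi_f(\lambda,h):=\sup\Big\{\Big(\int_\Omega f\,Xw\Big)^2:\ w\in H^1(\Sone),\ \cE_h(w)\le1\Big\}.
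\end{gather*}

\begin{proposition}\label{prop:reduction}
For $f\in L^2(\Omega)$,
\[
\Phi_f\lesssim\Psi_f+h\|f\|^2,\qquad \Psi_f\lesssim\Phi_f+h\|f\|^2 .
\]
\end{proposition}

\begin{proof}
The critical points of $y_+$ are distinct from those of $y_-$. Fix a smooth partition of unity $\chi_++\chi_-=1$ on $\Sone$ such that $\chi_\pm$ vanishes near the critical points of $y_\pm$.

\noindent 1. Let $v\in H^1_0(\Omega)$ and put $\kappa:=\|P(\lambda)v\|_{H^{-1}}$. We can write
\[
L^+L^-v=L^+a_+-L^-a_-\qquad\text{with }\|a_\pm\|\lesssim\kappa .
\]
The $L^2$ one-form $-a_-\,d\ell^++(L^-v-a_+)\,d\ell^-$ is then closed. As $\Omega$ is simply connected, it equals $dY$ for some $Y\in H^1(\Omega)$. Put $U_+:=v-Y$ and $U_-:=-Y$. These two functions have the same trace $\tau$, and
\[
v=U_+-U_-,\qquad L^\mp U_\pm=a_\pm,\qquad \|\nabla U_\pm\|\lesssim\|\nabla v\|+\kappa .
\]
Define $w:=\chi_+M^+U_++\chi_-M^-U_-$. By \eqref{eq:trace},
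\[
\|w-\tau\|+\|M^+U_+-M^-U_-\|+\sum_\pm\|w\circ\gamma^\pm-w\|+\|v-Xw\|\lesssim\kappa .
\]
On $\supp\chi_\pm$ the length $d^\pm$ is bounded below, so the $L^2$ norm of $(M^\pm U_\pm)'$ there is $\lesssim\|\nabla U_\pm\|$. Since $\chi_-'=-\chi_+'$, it follows that $\|w'\|\lesssim\|\nabla v\|+\kappa$. Therefore
\[
\cE_h(w)\lesssim D_h(v),\qquad \|v-Xw\|^2\lesssim hD_h(v),
\]
and \eqref{eq:variational} gives the first inequality.

\noindent 2. Let $w\in H^1(\Sone)$. The trace of $Xw$ is $r:=w_+-w_-$, and it satisfies $\|r\|^2\lesssim h\cE_h(w)$ and $\|r'\|\lesssim\|w'\|$. Let $R_\pm$ be the function that is affine on each $\pm$ chord and has boundary values $\chi_\pm r$. It vanishes on all short $\pm$ chords, so
\[
\|R_\pm\|+\|L^\mp R_\pm\|\lesssim\|r\|,\qquad \|\nabla R_\pm\|\lesssim\|r\|+\|r'\| .
\]
Then $v:=Xw-R_+-R_-$ lies in $H^1_0(\Omega)$, and
\[
P(\lambda)v=-4L^+(L^-R_+)-4L^-(L^+R_-)
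\]
has $H^{-1}$ norm $\lesssim\|r\|$. Therefore $D_h(v)\lesssim\cE_h(w)$ and $\|v-Xw\|^2\lesssim h\cE_h(w)$. This gives the second inequality.
\end{proof}

We pass between $\cE_h$ and the forms of \S\ref{sec:dynamics} as follows. The function $w^\sharp:=w+w\circ\gamma^+$ is $\gamma^+$-invariant, and $\gamma^-=\gamma^+b=b^{-1}\gamma^+$. Hence
\begin{equation}\label{eq:forms}
\cE_h^{b^q}(w)\le C_q\,\cE_h(w)\quad(q\ge1),\qquad \cE_h(w^\sharp)\lesssim\cE^b_h(w).
\end{equation}
The next lemma shows that forcing in a small disk is enough to probe an arc of the boundary.

\begin{lemma}\label{lem:probe}
For every closed disk $K\subset\Omega$ there is an open arc $A$ with the following property. If $g\in\CIc(A)$ has integral zero, there is $f\in C^\infty_K$ such that $\|f\|_{C^k}\le C_k\|g\|_{C^k}$ for all $k$ and
\[
\int_\Omega f\,Xw=\int_{\Sone}gw\qquad\text{for all $\gamma^+$-invariant }w\in L^2(\Sone).
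\]
\end{lemma}

\begin{proof}
Choose open intervals $I_\pm$ such that $\{\ell^+\in I_+,\ \ell^-\in I_-\}\subset K$. Let $A$ be an arc that $y_+$ maps diffeomorphically onto $I_+$; then $|y_+'|$ is bounded below on $A$. Take $f=f_+(\ell^+)f_-(\ell^-)$, where $f_+(y_+)|y_+'|=g$ on $A$ and $f_-\in\CIc(I_-)$ is a fixed function with integral $|\det(d\ell^+,d\ell^-)|$. Then $\int fX^+w=\int gw$. Also $\int fX^-w=0$, because $X^-w$ is a function of $\ell^-$ and $\int f_+=0$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Irrational rotation numbers}

\begin{proposition}\label{prop:irrational}
For $\lambda\in\Sirr$ there is a sequence $h_n\to0$ such that $\Phi_f(\lambda,h_n)\to0$ for every $f\in L^2(\Omega)$.
\end{proposition}

\begin{proof}
1. Let $q=q_n$ be the denominator of the $n$-th convergent of $\rr(\lambda)$. Take the tower $J_0,\dots,J_{q-1}$ of Lemma~\ref{lem:convergents}(a), and put
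\[
h_n:=\Big(\sum_j|J_j|^{-1}\Big)^{-1}\le q^{-2}\sum_j|J_j|\le5q^{-2}.
\]
For $h=h_n$ we have $S=1$ in Lemma~\ref{lem:tower}. Multiply its conclusion by $|J_j|$ and sum over $j$. Since the tower covers the circle, \eqref{eq:forms} gives
\begin{equation}\label{eq:poincare}
\inf_{c\in\R}\|w-c\|^2\lesssim\cE_{h_n}(w),
\end{equation}
uniformly in $n$.

\noindent 2. Suppose $\Psi_f(\lambda,h_n)\not\to0$. Along a subsequence there are $w_n$ of mean zero with $\cE_{h_n}(w_n)\le1$ and $|\int fXw_n|\ge c>0$. By \eqref{eq:poincare} we may assume that $w_n\rightharpoonup w$ in $L^2$. Since $\|w_n\circ b-w_n\|^2\lesssim h_n$, the limit is $b$-invariant, and so it is constant by ergodicity. Then $\int fXw_n\to\int fXw=0$, a contradiction. Now apply Proposition~\ref{prop:reduction}.
\end{proof}

\subsection{Rational rotation numbers}
Let $\lambda$ range over a compact subset of a plateau, and let $B,\rho$ be as in \eqref{eq:rho}. The constants below may depend on this compact set. The following lemma replaces the difference $w\circ B-w$ by the derivative $\rho w'$, and it needs no hypothesis on the fixed points of $B$.

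\begin{lemma}\label{lem:flow}
For every $w\in H^1(\Sone)$ there is $\tilde w\in H^1(\Sone)$ with
\[
\|w-\tilde w\|^2+\int_{\Sone}\frac{h^2+\rho^2}{h}\,|\tilde w'|^2\,d\theta\lesssim\cE^B_h(w).
\]
\end{lemma}

\begin{proof}
1. If $\theta'$ lies between $\theta$ and $B(\theta)$, then
\begin{equation}\label{eq:comparable}
|\rho(\theta')|=|B(\theta')-B(\theta)|+|B(\theta)-\theta'|\asymp|\rho(\theta)| .
\end{equation}
Since $\rho$ has a zero, the components of $\{|\rho|>h\}$ are open arcs with $|\rho|=h$ at both ends. Consider one of them, $(x_0,x_*)$, on which $\rho>0$. The case $\rho<0$ is the same after reversing orientation.

Put $x_j:=B^j(x_0)$, and let $n$ be the last index with $x_n\le x_*$. By \eqref{eq:comparable}, $\rho\asymp h$ on $[x_n,x_*]$. If $n\ge1$, we call $[x_0,x_n]$ a \emph{block}. It is the union of the tower $J_j=[x_j,x_{j+1}]$, $0\le j<n$. We have $\rho\asymp|J_j|\ge h$ on $J_j$, and $|J_{n-1}|\asymp|J_0|=h$. In the notation of Lemma~\ref{lem:tower},
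\[
s_j\le1,\qquad s_0=1,\qquad s_{n-1}\asymp1 .
\]
There are finitely many blocks, and their interiors are disjoint. Outside the blocks $|\rho|\lesssim h$, and there we put $\tilde w:=w$.

\noindent 2. On a block, let $c_j$ be the mean of $w\circ B^j$ over $J_0$. Let $\tilde w$ be affine on each $J_j$, with $\tilde w=w$ at $x_0$ and $x_n$, and $\tilde w(x_j)=c_j$ for $0<j<n$. By \eqref{eq:step},
\[
|c_{j+1}-c_j|^2\lesssim s_j\varepsilon_j,\qquad |w(x_0)-c_0|^2\le\varepsilon_0,\qquad |w(x_n)-c_{n-1}|^2\lesssim\varepsilon_{n-1}.
\]
Hence $|\tilde w(x_{j+1})-\tilde w(x_j)|^2\lesssim s_j\varepsilon_j$ for $0\le j<n$. On $J_j$ the weight $(h^2+\rho^2)/h$ is comparable to $|J_j|^2/h$, so the weighted integral of $|\tilde w'|^2$ over $J_j$ is $\lesssim\varepsilon_j$. Summing proves the bound on the second term.

\noindent 3. Let $\varepsilon$ be the sum of the $\varepsilon_j$ over the block. Each $J_j$ belongs to a subtower with $1\le S\le2$, since all $s_i\le1$ and $s_0=1$. Lemma~\ref{lem:tower} for this subtower, together with \eqref{eq:distortion}, gives $\int_{J_j}|w-c_j|^2\lesssim|J_j|\,\varepsilon$. By Step~2, $|\tilde w-c_j|^2\lesssim\varepsilon$ on $J_j$. Summing over $j$ and over the blocks bounds $\|w-\tilde w\|^2$.
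\end{proof}

For $f\in L^2(\Omega)$, the function $g:=X^*f$ has integral zero, so it has a primitive $G$ on $\Sone$. Put
\begin{equation}\label{eq:F}
F(\theta,\lambda):=\sum_{j=0}^{q-1}\Big(G\big(b^j\theta\big)-G\big(\gamma^+b^j\theta\big)\Big).
\end{equation}
Then $\sup_\theta|F|+\|\partial_\theta F\|\lesssim\|f\|$. If $f\in\CIc(\Omega)$, then $M^\pm f$ vanishes near the critical points of $y_\pm$, so $F$ is smooth in $(\theta,\lambda)$ by \eqref{eq:adjoint}.

\begin{proposition}\label{prop:rational}
For $\lambda$ in a compact subset of a plateau and $f\in L^2(\Omega)$,
\[
\Phi_f(\lambda,h)\lesssim\|f\|^2+\int_{\Sone}F(\theta,\lambda)^2\,\frac{h}{h^2+\rho(\theta,\lambda)^2}\,d\theta .
\]
\end{proposition}

\begin{proof}
Let $\cE_h(w)\le1$. For a diffeomorphism $\kappa$ we have $\int(G\circ\kappa)\,w'=\mp\int g\,(w\circ\kappa^{-1})$, with the upper sign if $\kappa$ preserves orientation. For each of the $2q$ maps $\kappa$ in \eqref{eq:F} we have $\|w\circ\kappa^{-1}-w\|\lesssim h^{1/2}$. Therefore
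\[
2q\int_\Omega f\,Xw=2q\int_{\Sone}gw=-\int_{\Sone}Fw'+\mathcal O(\|f\|).
\]
With $\tilde w$ from Lemma~\ref{lem:flow}, write $\int Fw'=\int F\tilde w'-\int\partial_\theta F\,(w-\tilde w)$. The Cauchy--Schwarz inequality and \eqref{eq:forms} give the claimed bound for $\Psi_f$, and Proposition~\ref{prop:reduction} transfers it to $\Phi_f$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Almost invariant functions}\label{sec:bumps}
Take a tower $b^j(J^*)$ and a number $\eta\in(0,1]$. Let $J\subset J^*$ be an arc of length $\eta|J^*|$, and put $J_j:=b^j(J)$ and $s_j:=h/|J_j|$. Let $\varphi$ be the continuous function that vanishes outside $J$, equals $1$ on its middle third, and is affine on the outer thirds. We consider finite sums over the tower,
\begin{equation}\label{eq:bump}
w=\sum_ja_j\,\varphi\circ b^{-j},\qquad 0\le a_j\le1,\quad a_0=1 .
\end{equation}
By \eqref{eq:distortion} and the bounded overlap,
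\begin{equation}\label{eq:bump-bounds}
w\ge0,\qquad w\ge1\text{ on an arc of length }|J|/3,\qquad \int w\lesssim\eta,\qquad h\|w'\|^2\lesssim\sum_ja_j^2s_j .
\end{equation}
The constants here and in the next lemma do not depend on the tower or on $\eta$.

\begin{lemma}\label{lem:cutoff}
Suppose that $h\le|J|$, that the tower contains the indices $|j|\le n$, and that
\[
\sum_{0\le i<n}s_i\ge1,\qquad \sum_{-n<i\le0}s_i\ge1 .
\]
Put $a_j:=\max(0,1-\sum_is_i)$, where $i$ runs from $0$ (included) to $j$ (excluded). Then the function \eqref{eq:bump} satisfies $\cE^b_h(w)\lesssim1$.
\end{lemma}

\begin{proof}
We have $a_j=0$ for $|j|\ge n$. Since $s_0\le1$ and $s_{j+1}\asymp s_j$, the sum of the $s_j$ with $a_j>0$ is $\lesssim1$. Hence $h\|w'\|^2\lesssim1$. Next,
\[
w\circ b-w=\sum_j(a_{j+1}-a_j)\,\varphi\circ b^{-j},\qquad |a_{j+1}-a_j|\lesssim s_j,\qquad \sum_j|a_{j+1}-a_j|=2 .
\]
Thus $h^{-1}\|w\circ b-w\|^2\lesssim\sum_j|a_{j+1}-a_j|^2/s_j\lesssim1$.
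\end{proof}

\subsection{Rational rotation numbers}
Let $\mathcal U_\lambda$ be the set of $U\in L^2(\Omega)$ for which there is $c>0$ with
\begin{equation}\label{eq:U}
\liminf_{h\to0}\Phi_f(\lambda,h)\ge c\Big(\int_\Omega fU\Big)^2\qquad\text{for all }f\in L^2(\Omega).
\end{equation}

\begin{proposition}\label{prop:rational-lower}
Let $\rr(\lambda)=p/q$.
\begin{enumerate}
\item[(a)] For every closed disk $K\subset\Omega$, some $U\in\mathcal U_\lambda$ is not orthogonal to $C^\infty_K$.
\item[(b)] If $b^q$ is not the identity, then $\mathcal U_\lambda$ spans an infinite-dimensional space.
\end{enumerate}
\end{proposition}

\begin{proof}
1. A point that is not periodic has a neighborhood $J^*$ whose iterates $b^j(J^*)$, $j\in\Z$, are disjoint. For this tower both sums $\sum_{\pm i\ge0}s_i$ diverge. So for $h\le|J|$, Lemma~\ref{lem:cutoff} provides $w_h$ with $\cE^b_h(w_h)\lesssim1$. As $h\to0$ each $a_j$ tends to $1$, and therefore
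\[
w_h^\sharp\to W_\eta:=\Big(\sum_{j\in\Z}\varphi\circ b^{-j}\Big)^\sharp\quad\text{in }L^2(\Sone).
\]
By \eqref{eq:forms} and Proposition~\ref{prop:reduction}, $XW_\eta\in\mathcal U_\lambda$. The function $W_\eta$ is bounded, nonnegative, and invariant under both $\gamma^\pm$. It is at least $1$ on a subarc of $J^*$, and $\int W_\eta\lesssim\eta$.

\noindent 2. For (a), let $A$ be the arc of Lemma~\ref{lem:probe}. If $A$ contains a point that is not periodic, take $J^*\subset A$ in Step~1. If $b^q$ is the identity on $A$, take $J^*\subset A$ with $q$ disjoint iterates and put instead $W_\eta:=(\sum_{0\le j<q}\varphi\circ b^{-j})^\sharp$. This function has the properties listed in Step~1, and $XW_\eta\in\mathcal U_\lambda$ because $\cE_h(W_\eta)=h\|W_\eta'\|^2$. In both cases $W_\eta$ is not almost everywhere constant on $A$ when $\eta$ is small. Lemma~\ref{lem:probe} then gives $f\in C^\infty_K$ with $\int fXW_\eta\ne0$.

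\noindent 3. For (b), use the functions of Step~1. Suppose $W$ is invariant under both $\gamma^\pm$ and $XW=0$. Then $X^+W=X^-W$ is annihilated by both $L^\pm$, so $W$ is constant. Hence, if the $XW_\eta$ spanned a finite-dimensional space, so would the $W_\eta$. This is impossible, since $\|W_\eta\|_{L^\infty}\ge1$ while $\|W_\eta\|_{L^1}\to0$ as $\eta\to0$.
\end{proof}

\subsection{Decay forces the Diophantine condition}

\begin{proposition}\label{prop:liouville}
Let $\lambda\in\Sirr$ and let $K\subset\Omega$ be a closed disk. Suppose there are $\delta\in(0,1)$, $k\ge0$ and $C$ such that
\[
\Phi_f(\lambda,h)\le Ch^\delta\|f\|_{C^k}^2\qquad\text{for all }f\in C^\infty_K,\ 0<h\le1 .
\]
Then $\rr(\lambda)$ is Diophantine.
\end{proposition}

\begin{proof}
1. By Proposition~\ref{prop:reduction}, $\Psi_f$ obeys the same bound. We claim that there is $\eta_0>0$ with the following property. If $w\in H^1(\Sone)$ is nonnegative, $\int w\le\eta_0$, and $w\ge1$ on an arc of length $l$, then
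\begin{equation}\label{eq:test}
l^{2k+2}\lesssim h^\delta\,\cE^b_h(w)\qquad\text{for all }0<h\le1 .
\end{equation}

Let $A$ be the arc of Lemma~\ref{lem:probe}. Since $b$ is minimal, there is $i_0$ such that every point is sent into the middle third of $A$ by some $b^i$ with $0\le i\le i_0$. For a suitable such $i$, the function $W:=(w\circ b^{-i})^\sharp$ is at least $1$ on a subarc of $A$ of length $\gtrsim l$. Moreover $\int W\lesssim\eta_0$ and $\cE_h(W)\lesssim\cE^b_h(w)$.

Let $g_1$ be a smooth probability density supported in that subarc, with $\|g_1\|_{C^k}\lesssim l^{-k-1}$. Let $g_2\in\CIc(A)$ be a fixed probability density. For small $\eta_0$ we have $\int(g_1-g_2)W\ge\frac12$. Applying Lemma~\ref{lem:probe} to $g_1-g_2$ gives \eqref{eq:test}.

Now fix $\eta$ so small that all the functions \eqref{eq:bump} satisfy $\int w\le\eta_0$.

\noindent 2. Let $m$ and $q<q'$ be as in Lemma~\ref{lem:convergents}. Let $\omega(q)$ be the greatest length of an arc of $m$-measure $1/q$, so that $\omega(q)\ge1/q$. Let $J^*$ be an arc attaining it. We use \S\ref{sec:bumps} with the tower $b^j(J^*)$, $|j|\le q$. Put
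\[
\Sigma:=\min\Big(\sum_{0\le j<q}|J_j|^{-1},\ \sum_{-q<j\le0}|J_j|^{-1}\Big)\ \ge\ \max\big(q^2/7,\ |J|^{-1}\big).
\]
Lemma~\ref{lem:cutoff} applies with $h=1/\Sigma$ and $n=q$. So \eqref{eq:test} gives $\omega(q)\lesssim\Sigma^{-\nu}$, where $\nu:=\delta/(2k+2)$. This has two consequences, valid for the denominators of all convergents with $q>3$:
\begin{equation}\label{eq:two}
\omega(q)\lesssim q^{-2\nu},\qquad \Sigma\lesssim q^{1/\nu}.
\end{equation}

\noindent 3. Now take $w=\sum\varphi\circ b^{-j}$, summed over the $q$ indices that realize the minimum $\Sigma$. The difference $w\circ b-w$ telescopes to either $(\varphi-\varphi\circ b^{-q})\circ b$ or $\varphi\circ b^q-\varphi$. The function $\varphi$ has Lipschitz constant $\lesssim q$. By Lemma~\ref{lem:convergents}(c), $b^{\pm q}$ moves points by at most $\omega(q')$. With \eqref{eq:bump-bounds} this gives
\[
\cE^b_h(w)\lesssim h\Sigma+h^{-1}q^2\omega(q')^2 .
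\]
Take $h=\omega(q')$ in \eqref{eq:test}, and use \eqref{eq:two} for both $q$ and $q'$:
\[
q^{-2k-2}\lesssim\omega(q')\,(\Sigma+q^2)\lesssim(q')^{-2\nu}\big(q^{1/\nu}+q^2\big).
\]
Hence $q'\lesssim q^{C'}$ for a fixed $C'$ and all consecutive denominators. This is equivalent to the Diophantine condition.
\end{proof}

\section{Spectral decomposition}\label{sec:spectral}

\subsection{Generalized eigenfunctions}
Fix a plateau. Let $\theta$ be a vertex of a regular closed trajectory, and put $\lambda=\Lambda(\theta)$ and $\theta_j=b^j(\theta)$. Let $w_\theta$ be a step function on $\Sone$ with
\[
w_\theta'=\sum_{j=0}^{q-1}\big(\delta_{\theta_j}-\delta_{\gamma^+\theta_j}\big).
\]
Each of $\gamma^\pm$ reverses orientation and exchanges the set of upward jumps with the set of downward jumps. So $w_\theta\circ\gamma^\pm-w_\theta$ is constant, and it vanishes because $\gamma^\pm$ has fixed points. Define
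\[
e_\theta:=Xw_\theta,\qquad \cF f(\theta):=\int_\Omega fe_\theta\,dx .
\]
The function $e_\theta$ is piecewise constant and jumps by $\pm1$ across the $2q$ sides of the trajectory. It vanishes on $\partial\Omega$ away from the vertices, and $P(\Lambda(\theta))e_\theta=0$. Another choice of vertex changes only its sign. Integrating by parts in \eqref{eq:F} shows that
\begin{equation}\label{eq:FF}
F(\theta,\Lambda(\theta))=-\cF f(\theta).
\end{equation}

Let $\cK\subset\cC$ be a compact set of trajectories from this plateau. Using finitely many charts, choose one vertex of each trajectory in a Borel way. This identifies $L^2(\cK)$ with an $L^2(d\theta)$ space, by a map that commutes with multiplication by $\Lambda$.

\begin{lemma}\label{lem:V}
The operator $V\psi:=-\Delta\int_{\cK}\psi(\theta)e_\theta\,d\theta$ is bounded and injective from $L^2(\cK)$ to $H^{-1}(\Omega)$. It satisfies $PV=V\Lambda^2$, and $V^*f=\cF f$ for $f\in L^2(\Omega)$.
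\end{lemma}

\begin{proof}
1. For boundedness we may let $\theta$ range over a short compact arc $I$. Consider one side of the trajectory, with ends $a(\theta)$ and $c(\theta)=\Gamma^\pm(a(\theta))$. It is the zero set in $\overline\Omega$ of
\[
H(\theta,x):=\ell^\pm\big(x-\mathbf x(a(\theta)),\Lambda(\theta)\big)=\ell^\pm\big(x-\mathbf x(c(\theta)),\Lambda(\theta)\big).
\]
At the two ends of the side, $\partial_\theta H$ equals $-a'\,y_\pm'(a)$ and $-c'\,y_\pm'(c)$. We have $y_\pm'(a)\,y_\pm'(c)<0$, and $a'c'<0$ by Lemma~\ref{lem:closed}(a). So these two values have the same sign. Since $\partial_\theta H$ is affine in $x$, it is nonzero on the whole side, with a sign independent of $\theta\in I$.

Hence the sides for $\theta\in I$ are the level sets of a smooth function $\sigma(x)$ without critical points, defined on the strip that they sweep out. The function $\int_I\psi(\theta)\one_{\{H(\theta,x)>0\}}\,d\theta$ is continuous in $x$. Its gradient is $\pm\psi(\sigma)\nabla\sigma$ on the strip and zero elsewhere, so its $H^1$ norm is $\lesssim\|\psi\|$.

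Now $e_\theta$ is a signed sum of $2q$ such indicator functions and a bounded constant. Thus $v:=\int\psi e_\theta\,d\theta$ has $H^1$ norm $\lesssim\|\psi\|$. It vanishes on $\partial\Omega$, because a given boundary point is a vertex for only finitely many $\theta$. So $V$ is bounded.

\noindent 2. Integrating $\partial_{x_2}^2e_\theta=\Lambda(\theta)^2\Delta e_\theta$ against $\psi$ gives $PV=V\Lambda^2$. The identity $\langle f,V\psi\rangle_{H^{-1}}=\int_\Omega fv$ gives the formula for $V^*$.

\noindent 3. Let $\theta_0$ be a vertex of a trajectory in $\cK$. A boundary point is a vertex of at most one trajectory of the plateau, and sides meet $\partial\Omega$ only at their ends. By compactness, the only sides that enter a small neighborhood of $\mathbf x(\theta_0)$ are those with an end near $\theta_0$. In that neighborhood
\[
\nabla v=\psi_+(\sigma_+)\nabla\sigma_++\psi_-(\sigma_-)\nabla\sigma_- .
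\]
Here $\sigma_\pm(x)$ is the nearby end of the $\pm$ side through $x$. The functions $\psi_\pm$ are nonvanishing multiples of the value of $\psi$, extended by zero outside $\cK$, on the corresponding trajectory. The vectors $\nabla\sigma_\pm$ are linearly independent, since the two families of sides are transversal. So $v=0$ forces $\psi=0$ almost everywhere near the given trajectory. Hence $V$ is injective.
\end{proof}

The next lemma shows that the functions $e_\theta$ see all of the singular spectrum.

\begin{lemma}\label{lem:complete}
Let $\cI$ be a compact interval in the interior of a plateau, such that all closed trajectories with frequency in $\cI$ are regular. Let $V$ be the operator of Lemma~\ref{lem:V} for $\cK=\Lambda^{-1}(\cI)$. For every Lebesgue null Borel set $N\subset\cI$,
\[
\|\Pi(N)f\|_{H^{-1}}\lesssim\|V^*\Pi(N)f\|\qquad\text{for all }f\in H^{-1}(\Omega).
\]
\end{lemma}

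\begin{proof}
By density we may assume that $f\in\CIc(\Omega)$. Choose compact intervals $\cI'$ and $\cI''$ with the same properties as $\cI$, with $\cI$ in the interior of $\cI'$ and $\cI'$ in the interior of $\cI''$. Let $\lambda\in\cI'$, and recall that $\partial_\lambda\rho\asymp1$. If $\Lambda(\theta)\in\cI''$, then by \eqref{eq:FF} and the smoothness of $F$,
\[
|\rho(\theta,\lambda)|\asymp|\lambda^2-\Lambda(\theta)^2|,\qquad |F(\theta,\lambda)+\cF f(\theta)|\le C_f|\rho(\theta,\lambda)| .
\]
For all other $\theta$ we have $|\rho(\theta,\lambda)|\gtrsim1$. Proposition~\ref{prop:rational} now gives
\[
\Phi_f(\lambda,h)\le C_f+C\int_{\{\Lambda\in\cI''\}}\frac{h\,|\cF f(\theta)|^2}{h^2+(\lambda^2-\Lambda(\theta)^2)^2}\,d\theta ,
\]
where $C$ does not depend on $f$. Both Poisson integrals, divided by $\pi$, converge weakly to their measures as $h\to0$. Therefore, on a neighborhood of $\cI^2$,
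\[
\mu_f\le C_f\,dz+C\,(\Lambda^2)_*\big(|\cF f|^2d\theta\big).
\]
Evaluate this on the null set $N^2$. Since $|\cF f|$ takes the same value at the $2q$ vertices of a trajectory,
\[
\|\Pi(N)f\|_{H^{-1}}^2=\mu_f(N^2)\lesssim\|\one_N(\Lambda)V^*f\|^2=\|V^*\Pi(N)f\|^2 .\qedhere
\]
\end{proof}

\subsection{The unitary model}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
1. \emph{Irrational frequencies.} Let $f\in L^2(\Omega)$. We have $\mu_f([\lambda^2-h,\lambda^2+h])\le2h\,\Phi_f(\lambda,h)$. So by Proposition~\ref{prop:irrational},
\[
\liminf_{h\to0}h^{-1}\mu_f([z-h,z+h])=0\qquad\text{for every }z\in\Sirr^2 .
\]
On the other hand, Lebesgue measure has a finite derivative with respect to $\mu_f$ at $\mu_f$-almost every point, and at such points this lower limit is positive. Hence $\mu_f(\Sirr^2)=0$. As $L^2$ is dense in $H^{-1}$, we get $\Pi(\Sirr)=0$.

\noindent 2. \emph{Eigenvalues.} Let $\lambda\in\Srat$, and let $Z$ be the set of periodic points of $b$. By Proposition~\ref{prop:rational} and dominated convergence,
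\[
\mu_f(\{\lambda^2\})=\lim_{h\to0}h\,\Phi_f(\lambda,h)\lesssim\|f\|^2\,|Z| .
\]
If $|Z|=0$, then $\lambda^2$ is an eigenvalue of neither $P$ nor $\Lambda^2$. If $|Z|>0$, it is an eigenvalue of $\Lambda^2$ of infinite multiplicity. It is then also one for $P$, by Lemma~\ref{lem:V} applied to a compact subset of $\Lambda^{-1}(\lambda)$ of positive measure.

\noindent 3. \emph{Singular spectrum.} Choose a Lebesgue null Borel subset of $\Srat$ whose square carries the singular parts of both $P|_{\Ran\Pi(\cS)}$ and $\Lambda^2$. Remove from it the endpoints of plateaus and the frequencies of closed trajectories that are not regular. The removed set is countable by Lemma~\ref{lem:closed}(b), and Step~2 shows that the two operators are equivalent on it.

The rest is a countable disjoint union of sets $N$ as in Lemma~\ref{lem:complete}. For each of them, $V$ maps $\Ran\one_N(\Lambda)$ into $\Ran\Pi(N)$. This map is injective by Lemma~\ref{lem:V}, and it has dense range by Lemma~\ref{lem:complete}. It intertwines the self-adjoint operators $\Lambda^2$ and $P$, so the unitary factor in its polar decomposition does too. Thus the singular parts are unitarily equivalent.

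\noindent 4. \emph{Absolutely continuous spectrum.} Let $(f_i)$ be a dense sequence in $L^2(\Omega)$, and let $m_{ij}(z)$ be the density of the absolutely continuous part of the spectral measure $\mu_{f_i,f_j}$. For almost every $z$, the multiplicity of the absolutely continuous part of $P$ at $z$ is the rank of the matrix $(m_{ij}(z))$. By Fatou's theorem, for almost every $\lambda$,
\[
\lim_{h\to0}\Phi_f(\lambda,h)=\pi\sum_{i,j}c_ic_j\,m_{ij}(\lambda^2)\qquad\text{for all finite sums }f=\sum c_if_i .
\]
If the rank is finite at such a $\lambda$, this limit vanishes on a subspace of finite codimension in the span of the $f_i$. By \eqref{eq:U}, $\mathcal U_\lambda$ is orthogonal to that subspace, so it spans a finite-dimensional space.

Each plateau contains at most one $\lambda$ for which $b^q$ is the identity. So by Proposition~\ref{prop:rational-lower}(b), the multiplicity is infinite almost everywhere on $\Srat^2$. It is zero almost everywhere on $\Sirr^2$ by Step~1. Thus the absolutely continuous part of $P|_{\Ran\Pi(\cS)}$ is equivalent to the second summand in the theorem. That summand absorbs the absolutely continuous part of $\Lambda^2$, which is carried by $\Srat^2$. Together with Step~3, this proves the unitary equivalence.

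\noindent 5. It follows that $\Pi(E)=0$ if and only if $\Lambda^{-1}(E)$ and $E\cap\Srat$ are both null. The first condition implies the second, since the smooth map $\Lambda$ sends null sets to null sets and its image omits only countably many points of $\Srat$. By Lemma~\ref{lem:closed}(b), the first condition says exactly that the boundary points periodic for some $\lambda\in E$ form a null set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
If $\Srat$ is countable, the model in Theorem~\ref{thm:spectral} is pure point. Otherwise some plateau has positive length, and the second summand is nonzero.

Suppose $\partial\Omega$ is analytic, and parametrize it analytically. By the Morse lemma with parameters, $\gamma^\pm$ are analytic in $(\theta,\lambda)$, and so $\Lambda$ is analytic. On each component of $\cC$ it is either constant or has isolated critical points. Multiplication by $\Lambda^2$ on that component is accordingly pure point or absolutely continuous. If $\Omega$ is also convex, its curvature has finitely many zeros, so $[0,1]\setminus\cS$ is finite.
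\end{proof}

\section{Evolution problem}\label{sec:evolution}

\begin{lemma}\label{lem:energy}
For $T\ge2/\lambda$ we have $\mathbf E_f(T)\asymp T\,\Phi_f(\lambda,1/T)$.
\end{lemma}

\begin{proof}
Write $z=s^2$ and $a_\pm:=|s\pm\lambda|/2$. By \eqref{eq:solution},
\[
\|\nabla u(t)\|^2=\int\frac{\sin^2(a_+t)\sin^2(a_-t)}{4a_+^2a_-^2}\,d\mu_f(z),
\]
with the integrand extended by continuity to $a_-=0$. We have $a_+\asymp1$ and $a_+T\ge1$. For $0\le t\le T$, the integrand is therefore at most a constant times
\[
\min(T^2,a_-^{-2})\asymp\big((z-\lambda^2)^2+T^{-2}\big)^{-1}.
\]
This is the upper bound.

For $a>0$ and small $\eta$, the set of $t\in[0,T]$ with $|\sin at|\le\eta\min(1,aT)$ has measure at most $C\eta T$, where $C$ is absolute. Apply this to $a_+$ and $a_-$ with a fixed small $\eta$. It shows that the mean of the integrand over $t\in[0,T]$ is $\gtrsim\min(T^2,a_-^{-2})$. This is the lower bound.
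\end{proof}

For a rational rotation number, Lemma~\ref{lem:energy} and Proposition~\ref{prop:rational} give
\begin{equation}\label{eq:rational-energy}
\mathbf E_f(T)\lesssim\|f\|^2\Big(T+\int_{\Sone}\frac{d\theta}{T^{-2}+\rho(\theta,\lambda)^2}\Big).
\end{equation}
The right side is $\mathcal O(T)$ when the zeros of $\rho(\cdot,\lambda)$ are simple, that is, when the periodic points are hyperbolic.

\begin{proof}[Proof of Theorem~\ref{thm:evolution}]
Part (a) follows from Proposition~\ref{prop:irrational} and Lemma~\ref{lem:energy}, with $T_n=1/h_n$.

For (c), take $U$ from Proposition~\ref{prop:rational-lower}(a). The set $\{f\in C^\infty_K:\int fU\ne0\}$ is open and dense. On this set, \eqref{eq:U} and Lemma~\ref{lem:energy} give the claim.

Part (b) for rational rotation numbers follows from (c). Let $\rr(\lambda)$ be Liouville, and fix $\delta\in(0,1)$. The maps $f\mapsto(h^{-\delta}\Phi_f(\lambda,h))^{1/2}$, $0<h\le1$, are continuous seminorms on $C^\infty_K$. By Proposition~\ref{prop:liouville} they are not equicontinuous. The Banach--Steinhaus theorem then shows that $\sup_hh^{-\delta}\Phi_f(\lambda,h)=\infty$ for all $f$ in a residual set. Since $\Phi_f$ is bounded for $h$ away from $0$, Lemma~\ref{lem:energy} gives $\limsup T^{\delta-1}\mathbf E_f(T)=\infty$ for these $f$. Finally, intersect the residual sets over $\delta=\frac12,\frac13,\dots$.
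\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
By \eqref{eq:Li}, (i) implies (ii) and (iv). Clearly (ii) implies (iii). If (iv) holds, we may assume $\delta<1$. A dyadic decomposition in $|z-\lambda^2|$ then gives $\Phi_f(\lambda,h)=\mathcal O(h^\delta)$, so (iii) holds by Lemma~\ref{lem:energy}. Finally, (iii) implies (i) by Theorem~\ref{thm:evolution}(b).
\end{proof}

\end{document}
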